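\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\isom}{\xrightarrow{\sim}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Loc}{Loc}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\calL{\mathcal{L}}
\def\frg{\mathfrak{g}}
\def\frt{\mathfrak{t}}
\def\fru{\mathfrak{u}}
\def\Grass{\mathcal{G}r}
\def\xcoch{\mathbb{X}_\bullet}
\def\xch{\mathbb{X}^\bullet}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

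\title{Integral homology of loop groups via coadjoint stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yun and Zhu which describes the integral homology of a based loop group, ordinary and torus-equivariant, by a centralizer in the Langlands dual group. The proof is the same for all types and all primes. It does not use the geometric Satake equivalence, Bott's generating varieties, or Keny's computations in bad characteristic. It identifies the homology with the functions on a coadjoint stabilizer without inverting any prime, and the theorem follows by rescaling the equations of this stabilizer.
\end{abstract}

\maketitle

\section{Introduction}

The based loops in a connected compact Lie group $K$ form a group $\Omega K$, whose integral homology is the coordinate ring of a group scheme over $\ZZ$. Yun and Zhu \cite{YZ} located this group scheme inside the Langlands dual group $G^\vee$ of the complexification $G$ of $K$. This note gives an elementary proof of their theorem.

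With complex coefficients, the link between $\Omega K$ and centralizers in $G^\vee$ was found by Ginzburg \cite{G} and Peterson \cite{P}. Bezrukavnikov, Finkelberg and Mirkovi\'c \cite{BFM} established it by comparing two flat families in codimension one, where only groups of semisimple rank one appear. See \cite{GG} for a recent description of the resulting ring in characteristic zero.

With integer coefficients, the proof in \cite{YZ} rests on three substantial results. The geometric Satake equivalence over $\ZZ$ \cite{MV} produces a homomorphism from $\Spec H_*(\Omega K)$ to $G^\vee$. Bott's theorem on generating varieties \cite{Bott} shows that it is a closed embedding. Keny's case-by-case study of regular nilpotent elements in bad characteristic \cite{K} gives the flatness needed to find its image. The later treatments known to us, such as \cite{Z,R,C}, build on this proof.

Here is the statement; the notation is collected at the end of this section. Suppose that $G^{der}$ is almost simple, and let $\theta$ be a short coroot of $G$. For a coroot $\alpha$ put $|\alpha|^2=(\alpha,\alpha)_{Kil}/(\theta,\theta)_{Kil}$. This number is $1$ or $\ell_G$, where $\ell_G\in\{1,2,3\}$ is its largest value. Define
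\begin{equation}\label{eT}
e=\sum_{\alpha\in\Delta}|\alpha|^2x_\alpha,\qquad
f=\frac{-2}{(\theta,\theta)_{Kil}}\sum_{\beta\in\Phi}h_\beta\otimes\beta^\vee,\qquad
e^T=e+f.
\end{equation}
Let $n_G$ be the least positive integer with $n_Gf\in\frt^\vee\otimes\xch(T)$. Write $B^\vee_e$ and $U^\vee_e$ for the centralizers of $e$ in $B^\vee$ and $U^\vee$, and $B^\vee_{e^T}$ for the centralizer of $e^T$ in $B^\vee\times\Spec R_T[1/n_G]$.

\begin{theorem}[Yun--Zhu; see Theorem \ref{th:main}(2),(3)]\label{th:YZ}
If $G^{der}$ is almost simple, there are canonical closed embeddings of group schemes
\[
\sigma:\Spec H_*(\Omega K)\to B^\vee_e,\qquad
\sigma^T:\Spec H^{T\cap K}_*(\Omega K)[1/n_G]\to B^\vee_{e^T}
\]
over $\ZZ$ and $R_T[1/n_G]$ respectively. Both become isomorphisms when $\ell_G$ is inverted.
\end{theorem}

The map $\sigma^T$ is characterized by its projection to $T^\vee$. It follows that $\sigma$ and $\sigma^T$ are the very maps of \cite[Theorem 6.1]{YZ} (see \S\ref{ss:compare}).

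We deduce Theorem \ref{th:YZ} from a statement in which nothing is inverted. We replace $T$ by $S=T/Z(G)$, and $e^T$ by a linear form $\xi$ on a Chevalley lattice (see \S\ref{ss:xi}).

\begin{theorem}[See Theorem \ref{th:main}(1)]\label{th:coad}
The group scheme $\Spec H^S_*(\Grass_G)$ over $R=H^*_S(\mathrm{pt})$ is canonically isomorphic to the stabilizer $J$ of $\xi$ in $B^\vee\times\Spec R$.
\end{theorem}

No map has to be constructed in advance. We compute both coordinate rings and get the same answer:
\begin{equation}\label{answer}
\bigcap_{\alpha\in\Phi^+}R_\alpha[\Lambda]\Big[\frac{t^\alpha-1}{\alpha^\vee}\Big],
\end{equation}
where $R_\alpha$ is $R$ with all positive roots other than $\alpha^\vee$ inverted.

Several of the ideas are borrowed. Comparison in codimension one is the method of \cite{BFM}. The two replacements above are what let it work over $\ZZ$: the positive roots become distinct primes of the base ring, and the factors $|\alpha|^2$ disappear. The reduction of flatness to the dimension of a nilpotent stabilizer is Step II in the proof of \cite[Theorem 6.1]{YZ}. We bound this dimension with the Peterson variety, whose strata and their dimensions were determined by Peterson (see \cite{Ko} and \cite[Proposition 6.2]{LR}); we include a short argument valid in every characteristic. The use of the coadjoint representation also goes back to Peterson's lectures \cite{P}, and we claim no priority for the formulation of Theorem \ref{th:coad}.

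Besides the basic structure of Chevalley groups and of equivariant homology, we use only the Bruhat decomposition and three standard facts on dimension and flatness, which are stated in \S\ref{ss:facts}.

\medskip

\noindent\emph{Plan of the paper.} We compute the homology over $R_\alpha$ in \S\ref{s:top}. In \S\ref{s:xi} we prove that $J$ is flat and compute it over $R_\alpha$. The two answers are compared in \S\ref{s:proof}, where we also pass from $\xi$ to $e^T$.

\medskip

\noindent\emph{Convention and Notations.} Throughout, $G$ is a connected complex reductive group which is not a torus. Fix a maximal torus and a Borel subgroup $T\subset B$, with $T\cap K$ a maximal torus of $K$. Homology has integer coefficients, and $R_T=H^*_T(\mathrm{pt})=\Sym(\xch(T))$. Put $\Lambda=\xcoch(T)$. As in \cite{YZ}, $\Phi\subset\Lambda$ is the set of \emph{coroots} of $G$, and $\alpha^\vee\in\Phi^\vee$ is the root attached to $\alpha\in\Phi$. The positive and simple coroots form the sets $\Phi^+$ and $\Delta$. We put $(\lambda,\mu)_{Kil}=\sum_{\beta\in\Phi}\langle\beta^\vee,\lambda\rangle\langle\beta^\vee,\mu\rangle$.

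The dual group $G^\vee$ is split over $\ZZ$, with root system $\Phi$, center $Z^\vee$, and Borel subgroup $B^\vee=U^\vee T^\vee$ corresponding to $\Phi^+$. Gothic letters denote Lie algebras. The ring $\calO(T^\vee)=\ZZ[\Lambda]$ has basis $t^\lambda$, $\lambda\in\Lambda$. Fix any Chevalley basis of root vectors $x_\alpha\in\frg^\vee$, so that $h_\alpha=[x_\alpha,x_{-\alpha}]$ is $\alpha^\vee$ viewed in $\frt^\vee=\xch(T)$. Let $u_\alpha(a)=\exp(ax_\alpha)$ parametrize the root subgroup $U^\vee_\alpha$. Stabilizers are scheme-theoretic.

The character lattice of $S=T/Z(G)$ is $\ZZ\Phi^\vee$, so $R=\Sym(\ZZ\Phi^\vee)$. For $\alpha\in\Phi^+$ we put
\[
\delta=\prod_{\beta\in\Phi^+}\beta^\vee,\qquad
R_\circ=R[\delta^{-1}],\qquad
R_\alpha=R[(\delta/\alpha^\vee)^{-1}],\qquad
z_\alpha=\frac{t^\alpha-1}{\alpha^\vee}\in R_\circ[\Lambda].
\]
For an $R$-module $M$ we write $M_\circ=M\otimes_RR_\circ$ and $M_\alpha=M\otimes_RR_\alpha$.

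\section{Equivariant homology of the affine Grassmannian}\label{s:top}

\subsection{Cells and curves}\label{ss:cells}
We recall some standard geometry (see \cite[Chapter 8]{PS} and \cite{Ku}). Let $F=\CC(\!(t)\!)$, $\calO=\CC[[t]]$ and $\Grass_G=G(F)/G(\calO)$. The group of polynomial based loops in $K$ is homotopy equivalent to $\Omega K$, and it is $T\cap K$-equivariantly homeomorphic to $\Grass_G$. As in \cite{YZ}, we use it as the model for $\Omega K$. The torus $T$ acts on $\Grass_G$ through $S$. The fixed points $t^\lambda$ form a subgroup isomorphic to $\Lambda$.

For $\beta\in\Phi$ and $j\in\ZZ$, let $U_{\beta,j}=\exp(t^j\frg_{\beta^\vee})\subset G(F)$. This group fixes $t^\lambda$ if and only if $j\geq\langle\beta^\vee,\lambda\rangle$. Suppose that $j<\langle\beta^\vee,\lambda\rangle$. Then the closure of $U_{\beta,j}t^\lambda$ is an orbit of the $\SL(2)$ attached to $U_{\beta,j}$ and $U_{-\beta,-j}$. It is an $S$-stable $\PP^1$ with tangent weight $\beta^\vee$ at $t^\lambda$, and its point at infinity is $t^\mu$, where
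\begin{equation}\label{curve}
\mu=\lambda-(\langle\beta^\vee,\lambda\rangle-j)\beta.
\end{equation}

The space $\Grass_G$ is the disjoint union of the orbits $C_\lambda$ of the points $t^\lambda$ under the Iwahori subgroup defined by $B$. Acting on $t^\lambda$ gives an $S$-equivariant isomorphism $\prod_{(\beta,j)\in D_\lambda}U_{\beta,j}\isom C_\lambda$, where
\[
D_\lambda=\{(\beta,j)\ :\ 0\leq j<\langle\beta^\vee,\lambda\rangle,\text{ and }j>0\text{ if }\beta\notin\Phi^+\}.
\]
The closure $X_\lambda$ of $C_\lambda$ is projective and is a finite union of cells. We write $\mu\prec\lambda$ if $t^\mu\in X_\lambda-C_\lambda$. This is a partial order in which every element has finitely many predecessors.

\subsection{The Schubert basis}
Let $A=H^S_*(\Grass_G)$ be the direct limit of the equivariant Borel--Moore homology groups of the finite unions of the $X_\lambda$. It is a Hopf algebra over $R$ under the Pontryagin product. Because of the cell decomposition, it is a free $R$-module with basis $[X_\lambda]$. The same holds for $T$ and for the trivial group in place of $S$. Hence we have isomorphisms of Hopf algebras
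\begin{equation}\label{bc}
H^T_*(\Grass_G)=A\otimes_RR_T,\qquad H_*(\Grass_G)=A\otimes_R\ZZ.
\end{equation}

The inclusion of the subgroup of fixed points gives a map of Hopf algebras $\Loc_*:R[\Lambda]\to A$. In the vector space $C_\lambda$, the class of the origin is the product of the weights times the fundamental class. Restricting from $X_\lambda$ to $C_\lambda$, we find
\begin{equation}\label{tri}
\Loc_*(t^\lambda)\in\epsilon_\lambda[X_\lambda]+\sum_{\mu\prec\lambda}R\cdot[X_\mu],\qquad
\epsilon_\lambda=\prod_{(\beta,j)\in D_\lambda}\beta^\vee.
\end{equation}
So $\Loc_*$ becomes an isomorphism over $R_\circ$. Since $A$ is free, we obtain inclusions of rings $R[\Lambda]\subset A\subset A_\alpha\subset A_\circ=R_\circ[\Lambda]$.

\begin{prop}\label{p:top}
For every $\alpha\in\Phi^+$ we have $A_\alpha=R_\alpha[\Lambda][z_\alpha]$.
\end{prop}

\begin{proof}
Taking $\lambda=\beta=\alpha$ and $j=1$ in \eqref{curve}, we get a $\PP^1$ joining $t^\alpha$ to $t^0=1$. Its class satisfies $\alpha^\vee[\PP^1]=t^\alpha-1$. Hence $z_\alpha\in A$, which gives one inclusion.

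For the other, let $\lambda\in\Lambda$, and choose $\beta=\pm\alpha$ with $\langle\beta^\vee,\lambda\rangle\geq0$. Then $D_\lambda$ contains no pair $(-\beta,j)$. Let $m$ be the number of pairs $(\beta,j)$ that it contains, so that $\epsilon_\lambda/(\beta^\vee)^m$ is a unit of $R_\alpha$. The curves attached to these $m$ pairs lie in $X_\lambda$, so \eqref{curve} shows that $\lambda-\beta,\dots,\lambda-m\beta\prec\lambda$. Put
\[
a_\lambda=t^\lambda\Big(\frac{1-t^{-\beta}}{\beta^\vee}\Big)^m.
\]
The fraction is $t^{-\alpha}z_\alpha$ or $z_\alpha$, so $a_\lambda\in R[\Lambda][z_\alpha]\subset A$. Expanding the power and using \eqref{tri}, we get
\[
a_\lambda\in\frac{\epsilon_\lambda}{(\beta^\vee)^m}[X_\lambda]+\sum_{\mu\prec\lambda}R\cdot[X_\mu],
\]
where the coefficients lie in $R$ because $a_\lambda\in A$. By triangularity, the $a_\lambda$ form an $R_\alpha$-basis of $A_\alpha$.
\end{proof}

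\section{The regular element $\xi$}\label{s:xi}

\subsection{The stabilizer $J$}\label{ss:xi}
Let $\frg'\subset\frg^\vee$ be the $\ZZ$-span of the $x_\alpha$ and the $h_\alpha$. It is the Lie algebra of the simply connected cover of the derived group of $G^\vee$. So $G^\vee$ acts on $\frg'$ and on $V=\Hom(\frg',\ZZ)$. We have $V=V_0\oplus\bigoplus_{\alpha\in\Phi}\ZZ y_\alpha$, where $V_0$ has weight zero, $y_\alpha$ has weight $\alpha$, and $y_\alpha(x_{-\alpha})=1$. Define $h\in V_0\otimes R$ by $h(h_\alpha)=-\alpha^\vee$ for all $\alpha$, and put
\[
\psi=\sum_{\alpha\in\Delta}y_\alpha,\qquad \xi=h+\psi.
\]
Since $\Ad(u_\alpha(-a))x_{-\alpha}=x_{-\alpha}-ah_\alpha-a^2x_\alpha$, and no $j\alpha$ with $j\geq2$ is a weight of $V$,
\begin{equation}\label{rankone}
u_\alpha(a)h=h+\alpha^\vee a\,y_\alpha,\qquad u_\alpha(a)y_\alpha=y_\alpha.
\end{equation}
Let $E$ be the affine space over $R$ of all vectors $h+\sum_{\alpha\in\Phi^+}c_\alpha y_\alpha$. It is stable under $B^\vee$, so we may write
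\begin{equation}\label{eqs}
b\xi-\xi=\sum_{\alpha\in\Phi^+}F_\alpha(b)\,y_\alpha,\qquad F_\alpha\in\calO(B^\vee)\otimes R.
\end{equation}
The stabilizer $J\subset B^\vee\times\Spec R$ of $\xi$ is defined by the equations $F_\alpha=0$.

The base change of $J$ along the augmentation $R\to\ZZ$ is the stabilizer $B^\vee_\psi$. For $u\in U^\vee$, $\tau\in T^\vee$ and $\alpha\in\Delta$, the coefficient of $y_\alpha$ in $u\tau\psi$ is $\alpha(\tau)$. Therefore
\begin{equation}\label{ZU}
B^\vee_\psi=Z^\vee\times U^\vee_\psi.
\end{equation}

\subsection{Three standard facts}\label{ss:facts}
To prove that $J$ is flat we use the following.
\begin{enumerate}
\item[(a)] The complement of a nonempty affine open subset of an irreducible variety is empty or of pure codimension one \cite[21.12.7]{EGA}.
\item[(b)] For a group scheme of finite type over a noetherian base, the dimension of the fiber is upper semicontinuous on the base. This is Chevalley's theorem \cite[13.1.3]{EGA} applied along the identity section.
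\item[(c)] Let $P$ be a smooth $R$-algebra of relative dimension $d$. If all fibers of $P/(F_1,\dots,F_N)$ have dimension at most $d-N$, then this quotient is flat over $R$ \cite[Theorem 17.4 and Corollary to Theorem 22.5]{M}.
\end{enumerate}

\begin{lemma}\label{l:dim}
Over any algebraically closed field, $\dim U^\vee_\psi\leq\#\Delta$.
\end{lemma}

\begin{proof}
We work with reduced varieties over the given field. Let $V_{\geq-1}\subset V$ be the sum of the weight spaces with weights in $\Phi^+\cup\{0\}\cup-\Delta$. It is $B^\vee$-stable, so it defines a projective variety, the Peterson variety
\[
Y=\{gB^\vee\in G^\vee/B^\vee\ :\ g^{-1}\psi\in V_{\geq-1}\}.
\]
Let $Y_w$ be its intersection with the Schubert cell $U^\vee wB^\vee/B^\vee$. For $I\subset\Delta$, let $w_I$ be the longest element of the parabolic subgroup $W_I$ of the Weyl group. The map $u\mapsto uw_\Delta B^\vee$ embeds $U^\vee_\psi$ in $Y_{w_\Delta}$. So it suffices to prove that $\dim Y_{w_I}\leq\#I$ for all $I$.

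We first show that $Y_w$ is empty unless $w$ is some $w_I$. For $u\in U^\vee$ and $\alpha\in\Delta$, the coefficient of $y_\alpha$ in $u^{-1}\psi$ is $1$. Hence $Y_w\neq\emptyset$ forces $w^{-1}\Delta\subset\Phi^+\cup-\Delta$. Put $I=\{\alpha\in\Delta:w^{-1}\alpha<0\}$ and $I'=-w^{-1}I\subset\Delta$. Then $w^{-1}w_I$ maps $I$ onto $I'$. For $\alpha\in\Delta-I$, the root $w^{-1}w_I\alpha$ is congruent modulo $\ZZ I'$ to $w^{-1}\alpha$, which is positive and does not lie in $\ZZ I'$. So it is positive too. Thus $w^{-1}w_I$ sends all simple roots to positive roots, and $w=w_I$.

Now we induct on $\#I$; for $I=\emptyset$ the cell is a point. Let $X$ be an irreducible component of $Y_{w_I}$ of positive dimension, and let $\overline X$ be its closure in $Y$. Since $X$ is closed in a Schubert cell, it is affine, and so $X\neq\overline X$. By (a), $\dim(\overline X-X)=\dim X-1$. But $\overline X-X$ lies in the union of the $Y_w$ with $w\in W_I-\{w_I\}$, that is, of the $Y_{w_L}$ with $L\subsetneq I$. Hence $\dim X-1\leq\#I-1$.
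\end{proof}

\begin{prop}\label{p:flat}
The fibers of $J$ have dimension at most $\dim T$, and $J$ is flat over $R$.
\end{prop}

\begin{proof}
Let $k$ be an algebraically closed field. The $k$-points $s$ of $\Spec R$ form a vector space, and $\xi_s=h_s+\psi$ with $h_s$ linear in $s$. For $a\in k^\times$, choose $\tau\in T^\vee(k)$ with $\alpha(\tau)=a^{-1}$ for all $\alpha\in\Delta$. Then $\xi_{as}=a\cdot\tau\xi_s$, so the fibers $J_{as}$ and $J_s$ are conjugate. By (b), \eqref{ZU} and Lemma \ref{l:dim},
\[
\dim J_s\leq\dim J_0\leq\dim Z^\vee_k+\#\Delta=\dim T.
\]
Since $B^\vee$ has relative dimension $\dim T+\#\Phi^+$ and $J$ is defined by $\#\Phi^+$ equations, flatness follows from (c).
\end{proof}

The projection $B^\vee\to T^\vee$ gives a map of Hopf algebras $R[\Lambda]\to\calO(J)$.

\begin{prop}\label{p:dual}
This map induces an isomorphism $R_\circ[\Lambda]\isom\calO(J)_\circ$. Under it, $\calO(J)_\alpha=R_\alpha[\Lambda][z_\alpha]$ for every $\alpha\in\Phi^+$.
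\end{prop}

\begin{proof}
Fix $\alpha$ and work over $R_\alpha$. Let $U'$ be the product of the $U^\vee_\beta$ for $\beta\in\Phi^+-\{\alpha\}$, in some fixed order. It need not be a subgroup, but multiplication $U'\times U^\vee_\alpha\times T^\vee\to B^\vee$ is an isomorphism of schemes \cite[II.1.7]{J}. Consider
\[
\Theta:U'\times\AA^1\to E,\qquad
\Big(\prod_{\beta\neq\alpha}u_\beta(a_\beta),\ a_\alpha\Big)\mapsto\prod_{\beta\neq\alpha}u_\beta(a_\beta)\cdot(h+a_\alpha y_\alpha).
\]
By comparing weights, we see that the $y_\gamma$-coordinate of $\Theta$ is a linear combination of monomials $\prod a_\beta^{j_\beta}$ with $\sum j_\beta\beta=\gamma$. Apart from $a_\gamma$, these monomials involve only roots of smaller height than $\gamma$. The coefficient of $a_\gamma$ is $1$ if $\gamma=\alpha$, and by \eqref{rankone} it is $\gamma^\vee$ otherwise. These coefficients are units of $R_\alpha$. So we can solve for the $a_\gamma$ in order of height, and $\Theta$ is an isomorphism.

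In particular $\xi=u(h+cy_\alpha)$ for some $u\in U'(R_\alpha)$ and $c\in R_\alpha$. Conjugation by $u$ identifies $J$ with the stabilizer of $h+cy_\alpha=\Theta(1,c)$, and it does not affect the projection to $T^\vee$. For $u'\in U'$ and $\tau\in T^\vee$, \eqref{rankone} gives
\[
u'u_\alpha(a)\tau\cdot(h+cy_\alpha)=\Theta\big(u',\ \alpha^\vee a+c\,\alpha(\tau)\big).
\]
The stabilizer is therefore defined by $u'=1$ and $\alpha^\vee a+c\,\alpha(\tau)=c$. In other words,
\begin{equation}\label{hyper}
\calO(J)_\alpha\cong R_\alpha[\Lambda][a]\big/\big(\alpha^\vee a+c(t^\alpha-1)\big)
\end{equation}
as $R_\alpha[\Lambda]$-algebras. Inverting $\alpha^\vee$ proves the first assertion. By flatness, $\calO(J)_\alpha$ embeds in $\calO(J)_\circ$, and \eqref{hyper} shows that its image is $R_\alpha[\Lambda][cz_\alpha]$.

If a maximal ideal of $R_\alpha$ contained both $c$ and $\alpha^\vee$, then by \eqref{hyper} the fiber of $J$ over it would be $T^\vee\times\AA^1$, contrary to Proposition \ref{p:flat}. So $pc+q\alpha^\vee=1$ for some $p,q\in R_\alpha$. Then $z_\alpha=p\,cz_\alpha+q(t^\alpha-1)$, and hence $R_\alpha[\Lambda][cz_\alpha]=R_\alpha[\Lambda][z_\alpha]$.
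\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{theorem}\label{th:main}
In (2) and (3), assume that $G^{der}$ is almost simple.
\begin{enumerate}
\item There is an isomorphism of group schemes $\Spec H^S_*(\Grass_G)\isom J$ over $R$ whose projection to $T^\vee$ is given by $\Loc_*$.
\item There is a unique morphism $\sigma^T:\Spec H^T_*(\Grass_G)[1/n_G]\to B^\vee_{e^T}$ over $R_T[1/n_G]$ whose projection to $T^\vee$ is given by $\Loc_*$. It is a closed embedding of group schemes, and an isomorphism over $R_T[\frac{1}{\ell_Gn_G}]$.
\item There is a unique morphism $\sigma:\Spec H_*(\Grass_G)\to B^\vee_e$ which agrees over $\ZZ[1/n_G]$ with the specialization of $\sigma^T$. It is a closed embedding of group schemes and factors through $Z^\vee\times U^\vee_e$. Over $\ZZ[1/\ell_G]$ it is an isomorphism onto $Z^\vee\times U^\vee_e=B^\vee_e$.
\end{enumerate}
\end{theorem}

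\begin{proof}
Step I. We prove (1). Every root belongs to a basis of the root lattice. So the $\alpha^\vee$ with $\alpha\in\Phi^+$ are pairwise non-associate prime elements of the factorial ring $R$. Hence $R=\bigcap_\alpha R_\alpha$, that is, the sequence
\[
0\to R\to R_\circ\to\bigoplus_{\alpha\in\Phi^+}R_\circ/R_\alpha
\]
is exact. Tensoring it with a flat module $M$ shows that $M=\bigcap_\alpha M_\alpha$ inside $M_\circ$. Both $A$ and $\calO(J)$ are flat. By Propositions \ref{p:top} and \ref{p:dual}, both are therefore equal to the subring \eqref{answer} of $R_\circ[\Lambda]$. The two coproducts agree over $R_\circ$, where each is the coproduct of $R_\circ[\Lambda]$. They agree over $R$ because $A\otimes_RA$ is free.

Step II. We compare the equations of $J$ and $B^\vee_{e^T}$. The Lie algebra $\frg'\otimes\QQ$ is now simple. If $\kappa$ is a multiple of its Killing form, then for $x$ in the Cartan subalgebra
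\begin{equation}\label{inv}
\kappa(x,h_\alpha)=\alpha(x)\,\kappa(x_\alpha,x_{-\alpha}).
\end{equation}
In particular $\kappa(x_\alpha,x_{-\alpha})=\frac12\kappa(h_\alpha,h_\alpha)$, which is inversely proportional to $|\alpha|^2$. Normalize $\kappa$ so that $\kappa(x_\alpha,x_{-\alpha})=1/|\alpha|^2$. By \eqref{eT} and the Weyl invariance of $(-,-)_{Kil}$,
\[
\alpha(f)=\frac{-2(\alpha,-)_{Kil}}{(\theta,\theta)_{Kil}}=-|\alpha|^2\alpha^\vee.
\]
So \eqref{inv} gives $\kappa(f,h_\alpha)=-\alpha^\vee=h(h_\alpha)$. The $G^\vee_\QQ$-equivariant isomorphism $V\otimes\QQ\isom\frg'\otimes\QQ$ defined by $\kappa$ therefore sends
\[
y_\alpha\mapsto|\alpha|^2x_\alpha,\qquad h\mapsto f,\qquad\psi\mapsto e,\qquad\xi\mapsto e^T.
\]
Let $\overline F_\alpha\in\calO(B^\vee)$ be the image of $F_\alpha$ under the augmentation. Applying the isomorphism to \eqref{eqs}, we get
\begin{equation}\label{rescale}
\begin{aligned}
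\Ad(b)e^T-e^T&=\sum_{\alpha\in\Phi^+}|\alpha|^2F_\alpha(b)\,x_\alpha,\\
\Ad(b)e-e&=\sum_{\alpha\in\Phi^+}|\alpha|^2\overline F_\alpha(b)\,x_\alpha.
\end{aligned}
\end{equation}
These identities were obtained after tensoring with $\QQ$. As $\frg^\vee\otimes\calO(B^\vee)$ is a free $\ZZ$-module, the first holds over $R_T[1/n_G]$ and the second over $\ZZ$.

Step III. We prove (2) and (3). By (1) and \eqref{bc}, $\Spec H^T_*(\Grass_G)[1/n_G]$ is the subgroup scheme of $B^\vee\times\Spec R_T[1/n_G]$ defined by the $F_\alpha$. By \eqref{rescale}, $B^\vee_{e^T}$ is the one defined by the $|\alpha|^2F_\alpha$. So the first is a closed subgroup scheme of the second, and the two coincide once $\ell_G$ is inverted. Let $\sigma^T$ be the inclusion.

In the same way, $\Spec H_*(\Grass_G)=B^\vee_\psi$ is defined by the $\overline F_\alpha$ and $B^\vee_e$ by the $|\alpha|^2\overline F_\alpha$. Let $\sigma$ be the inclusion. By \eqref{ZU} we have $B^\vee_\psi\subset Z^\vee\times U^\vee_e\subset B^\vee_e$, and all three coincide once $\ell_G$ is inverted.

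It remains to prove uniqueness. Over the fraction field of $R_T$, the projection $B^\vee_{e^T}\to T^\vee$ is an isomorphism by Proposition \ref{p:dual}. So $\sigma^T$ is determined there, and hence everywhere, because $H^T_*(\Grass_G)$ is free over $R_T$. Likewise $\sigma$ is determined by its restriction over $\ZZ[1/n_G]$, because $H_*(\Grass_G)$ is free over $\ZZ$.
\end{proof}

The proof is now complete. We end with two comments which match our objects with those of \cite{YZ}; nothing above depends on them.

\subsection{Comparison with the Tannakian construction}\label{ss:compare}
In \cite{YZ} the dual group comes from the Satake category. There $e^T$ arises from a Chern class, and \eqref{eT} is its expression in a suitable Chevalley basis \cite[Propositions 5.6 and 5.7]{YZ}. The homomorphism to $B^\vee_{e^T}$ is the coaction of $H^T_*(\Grass_G)$ on the equivariant cohomology of perverse sheaves which is dual to the cup product. On the graded piece of weight $\lambda$, a cohomology class acts through its restriction to $t^\lambda$, since the semi-infinite orbit through $t^\lambda$ contracts to that point. So the projection of this homomorphism to $T^\vee$ is given by $\Loc_*$, as noted in \cite[Remark 3.4]{YZ}. By the uniqueness in Theorem \ref{th:main}, it is our $\sigma^T$, and its non-equivariant version is our $\sigma$.

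\begin{remark}
The description of $e^T$ as a Chern class can also be seen without perverse sheaves. Let $\calL$ be the line bundle on $\Grass_G$ whose fiber at $gG(\calO)$ is the determinant of the lattice $\Ad(g)\frg(\calO)$ relative to $\frg(\calO)$. Its weight at $t^\lambda$ is $-\sum_{\beta\in\Phi}\langle\beta^\vee,\lambda\rangle\beta^\vee$. So the class $c^T_1=2c_1^T(\calL)/(\theta,\theta)_{Kil}$ takes the value $\lambda(f)$ on $t^\lambda$. This is additive in $\lambda$. Hence pairing with $c_1^T$ is a derivation at the identity of $R_T[\Lambda]\otimes\QQ$, and by localization also of $H^T_*(\Grass_G)\otimes\QQ$. Both $d\sigma^T(c^T_1)$ and $e^T$ commute with $e^T$ and project to $f$. Their difference lies in $\fru^\vee\otimes R_T\otimes\QQ$, on which $\ad(e^T)$ is triangular with the nonzero diagonal entries $\alpha(f)$. Therefore $d\sigma^T(c_1^T)=e^T$.
\end{remark}

\end{document}
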